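\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
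\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title{The Kaneko--Tsumura zeta function at arbitrary integer points and relations among multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $\eta$-function of Kaneko and Tsumura, in one or several variables, is a rational linear combination of $1$ and multiple zeta values at every integer point, whatever the signs of the coordinates. Conversely, these values span the space of multiple zeta values. We then study the duality of $\eta$ at positive integers. When some arguments of the polylogarithm defining $\eta$ are allowed to equal $1$, the relations given by the duality span exactly the ideal of Drinfeld's pentagon equation. By the recent solution of the Deligne--Drinfeld conjecture, they span all linear relations among motivic multiple zeta values.
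\end{abstract}

\section{Introduction}\label{sec1}

The subject of this paper is the function
\begin{equation}\label{eta1}
\eta(\bk;s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\frac{\Li_{\bk}(1-e^t)}{1-e^t}\,dt\qquad(\bk=(k_1,\dots,k_r))
\end{equation}
of Kaneko and Tsumura \cite{KT}, a companion of the $\xi$-function of Arakawa and Kaneko \cite{AK}. We treat it together with its version in several variables,
\begin{equation}\label{eta2}
\eta(\bk;\bs;d)=\int_{(0,\infty)^r}\frac{\Li^{\sh}_{\bk}(1-e^{T_1},\dots,1-e^{T_r})}{(1-e^{T_1})\cdots(1-e^{T_d})}\prod_{j=1}^r\frac{t_j^{s_j-1}\,dt_j}{\Gamma(s_j)}\qquad(1\le d\le r).
\end{equation}
Here $T_j=t_j+\dots+t_r$,
\[
\Li^{\sh}_{\bk}(z_1,\dots,z_r)=\sum_{0<n_1<\dots<n_r}\frac{z_1^{n_1}z_2^{n_2-n_1}\cdots z_r^{n_r-n_{r-1}}}{n_1^{k_1}\cdots n_r^{k_r}},
\]
and $\Li_\bk(z)=\Li^{\sh}_\bk(z,\dots,z)$. We abbreviate $\eta(\bk;\bs;r)$ to $\eta(\bk;\bs)$.

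Let us recall what is known about the values of these functions. The multiple zeta value $\zeta(\bk)=\Li_\bk(1)$ is defined for positive integers $k_j$ with $k_r\ge2$, and its weight is $|\bk|=k_1+\dots+k_r$. Let $\cZ_n$ be the $\Q$-span of those of weight $n$, with $\cZ_0=\Q$, and put $\cZ_{\le n}=\cZ_0+\dots+\cZ_n$ and $\cZ=\sum_n\cZ_n$. For $n\ge2$, the zeta-star values $\zeta^\star(\bk)$ of weight $n$, defined by the same series with $n_1\le\dots\le n_r$, also span $\cZ_n$.

Kaneko and Tsumura proved that $\eta(\bk;s)$ is entire and interpolates multi-poly-Bernoulli numbers, provided the integers $k_j$ are all positive or all non-positive \cite[Theorems 2.3 and 4.4]{KT}. For positive $\bk$ and $m$, they wrote $\eta(\bk;m)$ as a combination of zeta-star values \cite[Theorem 2.5]{KT}. In particular
\begin{equation}\label{KT1}
\eta(\bk;1)=(-1)^{r-1}\zeta^\star((\bk_+)^*),
\end{equation}
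where $\bk_+=(k_1,\dots,k_{r-1},k_r+1)$ and $*$ denotes the dual index. They considered $\eta(\bk;\bs)$ for non-positive $\bk$, and obtained the duality
\begin{equation}\label{dual}
\eta(\bk;\bl)=\eta(\bl;\bk)
\end{equation}
at non-positive integer points \cite[Theorems 5.4 and 5.7]{KT}, as well as an analogue for \eqref{eta1} \cite[Theorem 4.7]{KT}.

Yamamoto \cite{Ya} continued $\eta(\bk;\bl)$ to $\C^{2r}$ and proved \eqref{dual} there. Following an observation of Panzer, he deduced from a theorem of Brown \cite{Br1} that $\eta(\bk;\bl)\in\cZ$ for positive $\bk$ and $\bl$. Ito and Sato showed that this value lies in $\cZ_{|\bk|+|\bl|}$ (see \cite{It}), and Nishibiro \cite{Ni} studied a larger family of functions along the same lines. For indices of mixed signs, Hoshi \cite{Ho} treated \eqref{eta1} in the cases $\bk=(k,-n)$, $(-n,k)$ and $(1,\dots,1,-n)$.

We first remove all conditions on the signs. Writing $\|\bk\|$ for the sum of the positive entries of $\bk$, we prove
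\begin{equation}\label{all}
\eta(\bk;\bl;d)\in\cZ_{\le\|\bk\|+\|\bl\|}\qquad\text{for all }\bk,\bl\in\Z^r\text{ and all }d,
\end{equation}
and the same statement for \eqref{eta1}. We also prove the converse. The values $\eta(\bk;\bl)$ with $\|\bk\|+\|\bl\|\le n$ span $\cZ_{\le n}$, and for each fixed $m\ge1$ the values $\eta(\bk;m)$ span $\cZ$.

Our main theorem concerns the duality. At positive integers its two sides give two different combinations of multiple zeta values, and hence a relation. For instance, $\eta(2;1)=\eta(1;2)$ gives Euler's $\zeta(3)=\zeta(1,2)$. Kaneko and Tsumura asked in \cite[end of \S4]{KT2} how the relations coming from $\eta(k;m)=\eta(m;k)$ are connected with known families. We consider the duality for \eqref{eta1} in all depths, and we allow $\Li_\bk(1-e^t)$ to be replaced by $\Li^{\sh}_\bk(z_1,\dots,z_r)$ with each $z_j$ equal to $1-e^t$ or to $1$. We show that \emph{the linear span of the resulting relations is exactly the ideal of the pentagon equation}. The Deligne--Drinfeld conjecture having been proved in 2026 \cite{OA,Wi,Hi}, it follows that the duality accounts for every linear relation among motivic multiple zeta values.

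The main tool is the decomposition of polylogarithms in two variables due to Oi and Ueno \cite{OU}. Furusho \cite{Fu2} used it to prove that the pentagon equation is equivalent to the confluence relations of Hirose and Sato \cite{HS}, and his theorem is the closest precedent for ours.

In \S\ref{sec2} we continue \eqref{eta1} and \eqref{eta2} in all variables and prove \eqref{all} (Theorem \ref{thm-values}). In \S\ref{sec3} we prove the converse (Theorem \ref{thm-span}), along with a formula for $\eta(\bk;m)$ valid for every integer index (Proposition \ref{prop-gen}). The relations given by the duality are determined in \S\ref{sec4} (Theorem \ref{thm-main} and Corollary \ref{cor-mot}). Two questions that we could not settle are stated in Remarks \ref{rem-open1} and \ref{rem-open2}.

\section{The function $\eta$ for arbitrary indices and its values at integers}\label{sec2}

\subsection{Analytic continuation and interpolation}

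Let $\mathcal S_N$ be the space of smooth functions on $[0,\infty)^N$ which, together with all their derivatives, are $O(e^{-(t_1+\dots+t_N)/2})$. For $f\in\mathcal S_N$, one of its variables $t$, and $s\in\C$, put
\[
\cM_t^sf=\frac1{\Gamma(s+n)}\int_0^\infty t^{s+n-1}(-\partial_t)^nf\,dt\ \in\mathcal S_{N-1},
\]
where $n\ge0$ is an integer with $\mathrm{Re}(s)+n>0$. Integration by parts shows that this does not depend on $n$, and that
\begin{equation}\label{mellin}
\cM_t^{-n}f=(-\partial_t)^nf\big|_{t=0}\qquad(n\in\Z_{\ge0}).
\end{equation}
The operators attached to different variables commute, and $\cM_{t_1}^{s_1}\cdots\cM_{t_N}^{s_N}f$ is entire on $\C^N$.

Fix $d$, and set
\[
M(\Theta,T)=\frac1{e^\Theta+e^T-1},\qquad
F_j=\begin{cases}M&(j\le d),\\(1-e^T)M&(j>d).\end{cases}
\]
For $\Theta,T\ge0$, the functions $p=e^\Theta M$ and $q=e^TM$ take values in $(0,1]$, and $M=p+q-1\le e^{-(\Theta+T)/2}$. Since $\partial_\Theta M=-pM$ and $\partial_TM=-qM$, both $\Z[p,q]$ and $M\Z[p,q]$ are stable under differentiation. Hence $F_1\in\mathcal S_2$, and each $F_j$ is bounded together with all its derivatives. With $\Theta_j=\theta_j+\dots+\theta_r$, the product $\prod_jF_j(\Theta_j,T_j)$ therefore lies in $\mathcal S_{2r}$.

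\begin{definition}\label{def-eta}
For $\bu,\bs\in\C^r$ and $s\in\C$, let
\[
\eta(\bu;\bs;d)=\Bigl(\prod_{j=1}^r\cM_{\theta_j}^{u_j}\cM_{t_j}^{s_j}\Bigr)\prod_{j=1}^rF_j(\Theta_j,T_j),\qquad
\eta(\bu;s)=\eta(\bu;0,\dots,0,s;1).
\]
\end{definition}

The multi-indexed poly-Bernoulli number $B_{\mathbf m}^{(\bu),(d)}$ of \cite[Definition 5.1]{KT} is the coefficient of $\prod_j(-t_j)^{m_j}/m_j!$ in the first fraction of \eqref{eta2}, with $\bu$ in place of $\bk$. Likewise the multi-poly-Bernoulli number $B_m^{(\bu)}$ is the coefficient of $(-t)^m/m!$ in $\Li_\bu(1-e^t)/(1-e^t)$.

\begin{proposition}\label{prop-cont}
The functions in Definition \ref{def-eta} are entire in all their variables. For every $\bu\in\C^r$, they are given by \eqref{eta2} and \eqref{eta1} when the $s_j$ and $s$ have positive real parts. For non-negative integers $m_j$ and $m$ we have
\[
\eta(\bu;-\mathbf m;d)=B_{\mathbf m}^{(\bu),(d)},\qquad\eta(\bu;-m)=B_m^{(\bu)}.
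\]
\end{proposition}

\begin{proof}
We have already seen that the functions are entire. Expanding in geometric series and using $\cM^u_\theta e^{-n\theta}=n^{-u}$, we get
\begin{equation}\label{Liint}
\Li^{\sh}_\bu(z_1,\dots,z_r)=\cM_{\theta_1}^{u_1}\cdots\cM_{\theta_r}^{u_r}\prod_{j=1}^r\frac{z_j}{e^{\Theta_j}-z_j}
\end{equation}
for $|z_j|<1$. The right-hand side gives the continuation to $z_j\in\C\smallsetminus[1,\infty)$. So the operators $\cM_{\theta_j}^{u_j}$ turn $\prod_jF_j$ into the first fraction of \eqref{eta2}, which consequently lies in $\mathcal S_r$. The remaining assertions follow from this and \eqref{mellin}.
\end{proof}

The formula \eqref{Liint} and the case $d=r$ are in \cite[\S2]{Ya}, and the continuation for general $d$ can also be deduced from \cite{Ni}.

\subsection{Values at arbitrary integer points}

\begin{theorem}\label{thm-values}
For all $\bk,\bl\in\Z^r$, $1\le d\le r$ and $m\in\Z$, we have
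\[
\eta(\bk;\bl;d)\in\cZ_{\le\|\bk\|+\|\bl\|},\qquad\eta(\bk;m)\in\cZ_{\le\|\bk\|+\max(m,0)}.
\]
\end{theorem}

We prove this by integrating inside a space of polylogarithms, as in \cite{Br1}. Two variables are enough, whatever the depth $r$. We begin with some notation, which is also used in \S\ref{sec4}.

The letter $w$ denotes a word in $e_0,e_1,e_2$, of length $|w|$, and $v$ denotes a word in $e_0,e_1$. We write $w(a,b,c)$ and $v(a,b)$ for the results of substituting $a,b,c$ for $e_0,e_1,e_2$. For $0<x,y<1$, put
\[
\omega_0=\frac{dx}x,\qquad\omega_1=\frac{dx}{1-x},\qquad\omega_2=\frac{y\,dx}{1-xy}.
\]
Define $L_w(x,y)$ by $L_{e_0^n}=(\log x)^n/n!$ $(n\ge0)$, and by $L_{we_i}=\int_0^xL_w\,\omega_i$ for the other words. The function $L_v$ does not depend on $y$ and is written $L_v(x)$. It is standard that $w\mapsto L_w$ takes the shuffle product $\sh$ to the product of functions, and that for fixed $y$ the $L_w(\,\cdot\,,y)$ are linearly independent over $\mathbb R$.

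Let $\fH=\Q\langle e_0,e_1\rangle$ and $\fH^0=\Q+e_1\fH e_0$, regarded as algebras under $\sh$. The homomorphism $\zeta:\fH^0\to\cZ$, $v\mapsto L_v(1)$, sends $e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}$ to $\zeta(\bk)$. Let $\reg:\fH=\fH^0[e_0,e_1]\to\fH^0$ be the shuffle regularization, which is the $\fH^0$-algebra homomorphism with $\reg(e_0)=\reg(e_1)=0$ (see \cite{IKZ}). Put
\[
\Phi(a,b)=\sum_v\reg(v)\,v(a,b)\in\fH^0\langle\!\langle a,b\rangle\!\rangle,
\]
and let $\Phi_\zeta$ be the series obtained by applying $\zeta$ to the coefficients. Then, as is well known,
\begin{equation}\label{KZ1}
\sum_vL_v(x)\,v(a,b)=\Phi_\zeta(a,b)\,(1-x)^{-b}\,(1+\cdots),
\end{equation}
where the last factor is a power series in $1-x$ with coefficients in $\Q\langle\!\langle a,b\rangle\!\rangle$.

Let $\mathfrak t$ be the Lie algebra over $\Q$ with generators $X_0,X_1,Y_0,Y_1,Z$ of degree $1$ and relations
\begin{equation}\label{rel}
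\begin{gathered}
{}[X_0,Y_0]=[X_0,Y_1]=[X_1,Y_0]=0,\\
[X_1,Y_1]=[Z,X_1]=[Y_1,Z]=[Z,X_0-Y_0],
\end{gathered}
\end{equation}
and let $\cU$ be its enveloping algebra. Series are taken in the completion by degree, and estimates for them are meant degree by degree. The next lemma is the decomposition theorem of \cite{OU}, with products written in the opposite order.

\begin{lemma}\label{lem-OU}
Each of the families
\[
\{v(Y_0,Y_1)\,w(X_0,X_1,Z)\},\qquad\{v(X_0,X_1)\,w(Y_0,Y_1,Z)\}
\]
is a basis of $\cU$; we call them the first and the second basis. Moreover,
\begin{equation}\label{G}
\begin{split}
\cG:={}&\sum_{v,w}L_v(y)L_w(x,y)\,v(Y_0,Y_1)\,w(X_0,X_1,Z)\\
={}&\sum_{v,w}L_v(x)L_w(y,x)\,v(X_0,X_1)\,w(Y_0,Y_1,Z).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the free Lie algebra on $Y_0,Y_1,Z$. The six relations \eqref{rel} say precisely that $X_0$ and $X_1$ act on $\mathfrak n$ by two given derivations. Hence $\mathfrak t$ is the semidirect product of $\mathfrak n$ and the free Lie algebra on $X_0,X_1$, and the second family is a basis. So is the first, because \eqref{rel} is invariant under $X_i\leftrightarrow Y_i$.

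Put
\[
\Omega_x=\frac{X_0}x+\frac{X_1}{1-x}+\frac{yZ}{1-xy},\qquad
\Omega_y=\frac{Y_0}y+\frac{Y_1}{1-y}+\frac{xZ}{1-xy}.
\]
Then $\partial_y\Omega_x=\partial_x\Omega_y$. We also have $[\Omega_x,\Omega_y]=0$, by \eqref{rel} and the identity
\[
\frac{1-xy}{(1-x)(1-y)}=1+\frac x{1-x}+\frac y{1-y}.
\]
The first sum $\cG$ satisfies $\partial_x\cG=\cG\Omega_x$, and hence so does $\partial_y\cG-\cG\Omega_y$. As $X_0$ commutes with $Y_0$ and $Y_1$, the latter solution is $O(x|\log x|^N)$ for $x\to0$, and so it is zero. By symmetry, both sums in \eqref{G} solve both differential equations. They therefore differ by a constant left factor. Letting $x=y\to0$, we see that this factor is $1$.
\end{proof}

Let $\cV_n$ be the $\Q$-span of the coefficients of $\cG$ in degree $n$. By the lemma, the algebra $\cV=\bigoplus_n\cV_n$ has the two bases $\{L_v(y)L_w(x,y)\}$ and $\{L_v(x)L_w(y,x)\}$, and $\lambda\mapsto\lambda(\cG)$ identifies the graded dual of $\cU$ with $\cV$. Put
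\[
\cO'=\Q\Bigl[y,\frac1{y(1-y)}\Bigr],\qquad\cO=\cO'\Bigl[x,\frac1{x(1-x)(1-xy)}\Bigr],
\]
\[
\cL_n=\sum_{i+j\le n}\cZ_i\,\cO\,\cV_j,\qquad\cL'_n=\sum_{i+|v|\le n}\cZ_i\,\cO'L_v(y)\ \subset\cL_n.
\]

\begin{lemma}\label{lem-closed}
{\rm (i)} $\cL_n$ is stable under $\partial_x$ and under the exchange of $x$ and $y$. Moreover $\partial_x\cV_n\subset\cL_{n-1}$ for $n\ge1$.

\noindent{\rm (ii)} If $f\in\cL_n$ has a finite limit as $x\to0$ for every $y$, then the limit lies in $\cL'_n$. The same holds for $x\to1$. A finite limit of an element of $\cL'_n$ as $y\to0$ or $y\to1$ lies in $\cZ_{\le n}$.

\noindent{\rm (iii)} For $f\in\cL_n$, each of $\int_0^xf\,dx$ and $\int_x^1f\,dx$ lies in $\cL_{n+1}$ if it converges.
\end{lemma}

\begin{proof}
(i) follows from Lemma \ref{lem-OU}.

(ii) Let $\varepsilon$ be $x$ or $1-x$. Elements of $\cO$ have Laurent expansions in $\varepsilon$ over $\cO'$. It suffices to show that elements of $\cV_n$ have expansions in the monomials $\varepsilon^i(\log\varepsilon)^j$ with coefficients in $\cL'_n$, because a finite limit equals the coefficient with $i=j=0$. For $\varepsilon=x$ this is clear from the definition of $L_w$.

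Let $\varepsilon=1-x$. The equation $\partial_x\cG=\cG\Omega_x$ has a solution $\varepsilon^{-X_1}H$, where the convergent series $H=1+\sum_{i\ge1}H_i\varepsilon^i$ is determined by
\[
\varepsilon\partial_\varepsilon H-[X_1,H]=-\varepsilon H\Bigl(\frac{X_0}{1-\varepsilon}+\frac{yZ}{1-y+y\varepsilon}\Bigr).
\]
Since $i-\mathrm{ad}\,X_1$ is invertible for $i\ge1$, all $H_i$ have coefficients in $\cO'$. We have $\cG=C(y)\varepsilon^{-X_1}H$ for some $C(y)$. Now let $x\to1$ in the second sum of \eqref{G}. Using \eqref{KZ1} and the fact that $X_1$ commutes with $Y_0$ and $Y_1+Z$, we find
\[
C(y)=\Phi_\zeta(X_0,X_1)\sum_vL_v(y)\,v(Y_0,Y_1+Z).
\]
This gives the required expansion. The assertion on $\cL'_n$ follows in the same way from the definition of $L_v$ and \eqref{KZ1}.

(iii) For $R\in\cO$, partial fractions give $R\,dx=\partial_x\widetilde R\,dx+\sum_ic_i\omega_i$ with $\widetilde R\in\cO$ and $c_i\in\cO'$. Then
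\[
RL_w=\partial_x\Bigl(\widetilde RL_w+\sum_ic_iL_{we_i}\Bigr)-\widetilde R\,\partial_xL_w.
\]
By induction on $|w|$, every $f\in\cL_n$ has a primitive with respect to $x$ in $\cL_{n+1}$. It remains to apply (ii) to this primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-values}]
Define operators on $\mathcal S_2$ by
\[
(I^kf)(\Theta,T)=\cM_\theta^kf(\Theta+\theta,T),\qquad(J^lf)(\Theta,T)=\cM_t^lf(\Theta,T+t).
\]
The variables $\theta_j,t_j$ occur only in the factors $F_1,\dots,F_j$ of Definition \ref{def-eta}. Applying the operators there in the order $j=1,2,\dots,r$, we obtain
\[
\eta(\bk;\bl;d)=\bigl(I^{k_r}J^{l_r}F_r\cdots I^{k_2}J^{l_2}F_2\,I^{k_1}J^{l_1}F_1\bigr)(0,0),
\]
where $F_2,\dots,F_r$ act by multiplication. We pass to the coordinates $x=1-e^{-\Theta}$, $y=1-e^{-T}$ of \cite{Ya}. Then
\begin{equation}\label{xy}
M=\frac{(1-x)(1-y)}{1-xy},\qquad(1-e^T)M=-\frac{(1-x)y}{1-xy},
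\end{equation}
so $F_j\in\cO$. For $k\ge0$, $I^k$ is the $k$th power of $f\mapsto\int_x^1f\,dx/(1-x)$, and $I^{-k}$ is the $k$th power of $-(1-x)\partial_x$. By Lemma \ref{lem-closed}, $I^k$ maps $\mathcal S_2\cap\cL_n$ into $\mathcal S_2\cap\cL_{n+\max(k,0)}$ for every $k\in\Z$, and the same holds for $J^k$. The function to be evaluated at $(0,0)$ thus lies in $\cL_{\|\bk\|+\|\bl\|}$, and Lemma \ref{lem-closed} (ii) gives the first assertion. The second is a special case of it.
\end{proof}

\begin{example}
We have
\[
\eta(1,0;0,1)=\zeta(2)-1,\quad\eta(1,1;0,1)=\zeta(2)-\zeta(3),\quad\eta(1,1;-1,1)=1-\tfrac12\zeta(2).
\]
Thus several weights can occur in a single value, unlike at positive points.
\end{example}

\section{The space spanned by the values of $\eta$}\label{sec3}

This section is devoted to the converse of Theorem \ref{thm-values}. We write $\{a\}^j$ for $j$ repetitions of $a$.

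\begin{theorem}\label{thm-span}
{\rm (i)} Fix an integer $m\ge1$. Then the values $\eta(\bk;m)$ $(\bk\in\Z^r,\ r\ge1)$ span $\cZ$. Explicitly, for $\bk\in\Z_{\ge1}^r$,
\begin{equation}\label{inv}
\zeta^\star((\bk_+)^*)=(-1)^{m+r-1}\sum_{j=0}^{m-1}\binom{m-1}j\,\eta(\bk_+,\{1\}^j,0;m).
\end{equation}

\noindent{\rm (ii)} For each $n\ge0$, the values $\eta(\bk;\bl)$ with $\|\bk\|+\|\bl\|\le n$ span $\cZ_{\le n}$. It is enough to take $\eta(0;0)=1$ and those values for which $\bk=(1,\dots,1)$ and $\bl$ is a concatenation of the blocks $(1)$ and $(0,1)$.
\end{theorem}

For the first part we give a formula for $\eta(\bk;m)$ that holds for any integer index. On functions $h(\alpha)$, define
\[
\Delta h(\alpha)=h(\alpha)-h(\alpha+1),\qquad D=\alpha\Delta,\qquad D^{-1}h(\alpha)=\sum_{j\ge0}\frac{h(\alpha+j)}{\alpha+j}.
\]

\begin{proposition}\label{prop-gen}
For $\bk\in\Z^r$ and $1/2<\alpha<3/2$, we have
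\[
\sum_{m\ge1}\eta(\bk;m)(1-\alpha)^{m-1}=(-1)^{r-1}D^{-k_r}\Delta D^{-k_{r-1}}\Delta\cdots\Delta D^{-k_1}\,\frac1\alpha.
\]
\end{proposition}

\begin{proof}
The left-hand side is the Taylor series at $\alpha=1$ of
\[
h_\bk(\alpha)=\int_0^\infty e^{(1-\alpha)t}\,\frac{\Li_\bk(1-e^t)}{1-e^t}\,dt.
\]
The fraction lies in $\mathcal S_1$, so $h_\bk$ is holomorphic for $\mathrm{Re}(\alpha)>1/2$ and tends to $0$ as $\alpha\to+\infty$. We have $h_{(0)}=1/\alpha$. From $\Li_{\bk,0}(z)=z\Li_\bk(z)/(1-z)$ we get
\[
h_{\bk,0}(\alpha)=\int_0^\infty e^{-\alpha t}\Li_\bk(1-e^t)\,dt=-\Delta h_\bk(\alpha).
\]
Apply this to $\bk_+$ and integrate by parts, using $z\Li'_{\bk_+}(z)=\Li_\bk(z)$. The result is $Dh_{\bk_+}=h_\bk$, and telescoping gives $h_{\bk_+}=D^{-1}h_\bk$. The proposition follows from these three rules.
\end{proof}

For the second part we extend Yamamoto's evaluation $\eta(\{1\}^r;\{1\}^r)=\zeta(\{2\}^r)$ \cite{Ya}, modulo lower weights.

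\begin{proposition}\label{prop-cube}
Let $n_1,\dots,n_h\ge1$, $r=n_1+\dots+n_h$, and $\bl=(\{0\}^{n_1-1},1,\dots,\{0\}^{n_h-1},1)$. Then
\[
\eta(\{1\}^r;\bl)\equiv(-1)^{r-h}\zeta(n_1+1,\dots,n_h+1)\pmod{\cZ_{\le r+h-1}}.
\]
\end{proposition}

\begin{proof}
Divide $\{1,\dots,r\}$ into consecutive blocks $N_1,\dots,N_h$ of sizes $n_1,\dots,n_h$. By \eqref{mellin} and \eqref{xy}, the left-hand side equals
\[
\int_{\substack{1>x_1>\dots>x_r>0\\1>y_1>\dots>y_h>0}}\ \prod_{i=1}^h\Bigl((1-y_i)^{n_i-1}dy_i\prod_{j\in N_i}\frac{dx_j}{1-x_jy_i}\Bigr).
\]
This is the value at $(1,1)$ of $R_{n_1}\cdots R_{n_h}1$, where for a power series $f$ in $x,y$ we put
\[
Sf=\int_0^xf\,\omega_2,\qquad R_nf=\int_0^y\Bigl(\frac1y-1\Bigr)^{n-1}S^nf\,\frac{dy}y.
\]
Note that $S^nf$ is divisible by $y^n$, and that $R_nf\in\cL_{i+n+1}$ if $f\in\cL_i$.

If $v$ does not begin with $e_0$, then $S^nL_v(xy)=L_{ve_1^n}(xy)\in\cV_{|v|+n}$. For $1\le c<n$, integration by parts and Lemma \ref{lem-closed} show that $\int_0^yy^{-c-1}L_{ve_1^n}(xy)\,dy\in\cL_{|v|+n}$. Hence
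\[
R_nL_v(xy)\equiv(-1)^{n-1}L_{ve_1^ne_0}(xy)\pmod{\cL_{|v|+n}}.
\]
By induction, $R_{n_1}\cdots R_{n_h}1\equiv(-1)^{r-h}L_v(xy)$ modulo $\cL_{r+h-1}$, with $v=e_1^{n_h}e_0\cdots e_1^{n_1}e_0$. Let $x\to1$ and then $y\to1$, and apply Lemma \ref{lem-closed} (ii). Finally, $L_v(1)=\zeta(n_1+1,\dots,n_h+1)$ by the duality of multiple zeta values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-span}]
By Theorem \ref{thm-values}, the values lie in the spaces in question.

(i) Since $\Delta D^{-1}$ is multiplication by $1/\alpha$, Proposition \ref{prop-gen} gives $h_{\bk_+,\{1\}^j,0}=(-1/\alpha)^{j+1}h_\bk$. Therefore
\[
\sum_{j=0}^{m-1}\binom{m-1}jh_{\bk_+,\{1\}^j,0}=(-1)^m\frac{(1-\alpha)^{m-1}}{\alpha^m}\,h_\bk.
\]
Comparing the coefficients of $(1-\alpha)^{m-1}$ and using \eqref{KT1}, we obtain \eqref{inv}. Every zeta-star value occurs on its left-hand side, and $\eta(0;m)=1$.

(ii) By Brown's theorem \cite{Br2}, each $\cZ_n$ with $n\ge1$ is spanned by the multiple zeta values of weight $n$ whose entries are all $2$ or $3$. The assertion follows by induction on $n$ from Proposition \ref{prop-cube} with $n_i\in\{1,2\}$.
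\end{proof}

\begin{remark}\label{rem-open1}
The spanning set in (ii) uses zero entries in $\bl$. We have not been able to decide whether the values $\eta(\bk;\bl)$ with all entries positive and $|\bk|+|\bl|=n$ already span $\cZ_n$.
\end{remark}

\section{Duality at positive integers and relations among multiple zeta values}\label{sec4}

We now enlarge the family \eqref{eta1} and determine the relations that its duality produces.

\begin{definition}\label{def-delta}
Let $\bk\in\Z_{\ge1}^r$ and $\delta\in\{0,1\}^r$, with $\delta\ne(0,\dots,0)$ and $(k_r,\delta_r)\ne(1,0)$. For $\mathrm{Re}(s)>0$, put
\[
\eta^\delta(\bk;s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\,\frac{\Li^{\sh}_\bk\bigl((1-e^t)^{\delta_1},\dots,(1-e^t)^{\delta_r}\bigr)}{1-e^t}\,dt,
\]
the polylogarithm being given by the integral \eqref{Liint}.
\end{definition}

For $\delta=(1,\dots,1)$ this is $\eta(\bk;s)$. Inserting \eqref{Liint}, we obtain an integral over $\theta_1,\dots,\theta_r$ and $t$. The definition performs the integration over the $\theta_j$ first, and the \emph{duality} is the identity obtained by integrating over $t$ first. For $r=1$ it reads $\eta(k;s)=\eta(s;k)$. For $\delta=(1,\dots,1)$, the integral over $t$ is the generating function of the numbers $\mathfrak B^{(s)}_{m_1,\dots,m_r}$ of \cite[\S4]{KT}, evaluated at $(-\theta_1,\dots,-\theta_r)$. In this case the duality is the continuation of \cite[Theorem 4.7]{KT} to positive indices.

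To turn the two sides into elements of $\fH^0$, we again use the coordinates $x,y$. We have $d\Theta=\omega_1$, while $z\,d\Theta/(e^\Theta-z)$ equals $\omega_0$ for $z=1$ and $-\omega_2$ for $z=1-e^t$. So the polylogarithm in Definition \ref{def-delta} is $(-1)^{|\delta|}L_w(1,y)$, where
\[
w=e_1^{k_r-1}e_{2\delta_r}\cdots e_1^{k_1-1}e_{2\delta_1}.
\]
Let $W^1$ be the set of words which contain $e_2$ and do not begin with $e_0$, and let $W^0\subset W^1$ consist of those not ending with $e_1$. Then $(\bk,\delta)\mapsto w$ is a bijection onto $W^0$. For $w\in W^1$ and $m\ge1$, put
\[
G_{w,m}(x,y)=\int_0^y\frac{(-\log(1-y))^{m-1}}{(m-1)!}\,L_w(x,y)\,\frac{dy}y.
\]
This is a power series with non-negative coefficients. For $w\in W^0$, the function $L_w(1,y)$ is $O(y)$ at $0$, and the formula for $C(y)$ in the proof of Lemma \ref{lem-closed} shows that it has logarithmic growth at $1$. Hence the integral in Definition \ref{def-delta} converges, $G_{w,m}$ is continuous on $[0,1]^2$, and
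\[
\eta^\delta(\bk;m)=(-1)^{|\delta|-1}G_{w,m}(1,1).
\]
The two sides of the duality correspond to setting $x=1$ first and to setting $y=1$ first.

For any word $w$, let $\mu_{w,m}$ be the linear form on $\cU$ which takes the coefficient of $Y_1^{m-1}w(X_0,X_1,Z)$ in the first basis. Thus $\mu_{w,m}(\cG)=L_{e_1^{m-1}}(y)L_w(x,y)$.

\begin{lemma}\label{lem-lambda}
For $w\in W^1$, we have $G_{w,m}=\lambda_{w,m}(\cG)\in\cV_{|w|+m}$, where the linear form $\lambda_{w,m}$ satisfies
\begin{equation}\label{lambda}
\lambda_{w,m}(gY_0)=\mu_{w,m}(g),\qquad\lambda_{w,m}(gY_1)=\lambda_{w,m}(gZ)=0\qquad(g\in\cU).
\end{equation}
\end{lemma}

\begin{proof}
The second basis shows that $\cU=\Q\langle X_0,X_1\rangle\oplus\cU Y_0\oplus\cU Y_1\oplus\cU Z$. Define $\lambda_{w,m}$ to be zero on the first summand, and by \eqref{lambda} on the others. The form $\mu_{w,m}$ vanishes on $Y_0\cU$, and also on $\Q\langle X_0,X_1\rangle$ because $w$ contains $e_2$. Since $Y_0$ commutes with $X_0$ and $X_1$, the expansion
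\[
\mu_{w,m}(\cG)=\sum c_{v,w'}L_v(x)L_{w'}(y,x)
\]
involves only non-empty words $w'$ not beginning with $e_0$. Integrating it, we get $G_{w,m}=\sum c_{v,w'}L_v(x)L_{w'e_0}(y,x)=\lambda_{w,m}(\cG)$.
\end{proof}

Let $\bar w$ be the word obtained from $w$ by replacing $e_2$ with $e_1$, so that $L_w(y,1)=L_{\bar w}(y)$. The operation of setting $x=1$ and then $y=1$ is recorded by the algebra homomorphism
\[
E:\cV\to\fH^0,\qquad E\bigl(L_v(x)L_w(y,x)\bigr)=\reg(v)\sh\reg(\bar w).
\]
Indeed, \eqref{KZ1} shows that $\zeta(E(G))=G(1,1)$ whenever $G\in\cV$ is continuous on $[0,1]^2$. Write $G^{\mathrm t}(x,y)=G(y,x)$, and put
\[
\rho(w,m)=E(G_{w,m})-E(G_{w,m}^{\mathrm t})\in\fH^0.
\]
For $w\in W^0$, the duality for $\eta^\delta(\bk;m)$ is the relation $\zeta(\rho(w,m))=0$, of weight $|\bk|+m$. We denote by $\mathcal R$ the $\Q$-linear span of the $\rho(w,m)$ with $w\in W^0$ and $m\ge1$.

\begin{example}
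Here are some of these relations, with $E(G_{w,m})$ on the left and $E(G^{\mathrm t}_{w,m})$ on the right.
\[
\begin{array}{ccc|rcl}
\bk&\delta&m&&&\\\hline
(2)&(1)&1&\zeta(1,2)+\zeta(3)&=&2\zeta(1,2)\\
(1)&(1)&3&3\zeta(1,1,2)&=&\zeta^\star(1,1,2)\\
(1,2)&(1,0)&1&2\zeta(2,2)+3\zeta(1,3)-\zeta(4)&=&\zeta(2,2)+2\zeta(1,3)\\
(1,2)&(0,1)&1&2\zeta(4)-\zeta(2,2)-3\zeta(1,3)&=&2\zeta(1,3)
\end{array}
\]
In the third row, for instance, $G=\sum_{i,j\ge1}x^{i+j}y^j/(i^2j(i+j))$, and
\[
G(1,y)=\zeta(2)\Li_2(y)-\Li_{1,3}(y)-\Li_4(y),\qquad G(x,1)=\Li_{2,2}(x)+2\Li_{1,3}(x).
\]
The last three rows span all relations of weight $4$.
\end{example}

We next recall the pentagon equation. The series $\Phi$ is group-like and has no linear terms. Hence $\Phi(a,b)=1$ if $a$ and $b$ commute, and $\Phi(a,b)$ is unchanged if an element commuting with $a$ and $b$ is added to one of them. Put
\[
P=\Phi(X_0,X_1)\,\Phi(Y_0,Y_1+Z),\qquad Q=\Phi(Y_0,Y_1)\,\Phi(X_0,X_1+Z).
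\]
The pentagon equation of Drinfeld \cite{Dr} is
\begin{equation}\label{pent}
P\,\Phi(Y_1+Z,Y_1)=Q.
\end{equation}
To recover its usual form, embed $\mathfrak t$ in the infinitesimal braid Lie algebra on four strands, as a complement of the centre, by
\[
X_0=t_{12},\quad X_1=-t_{23},\quad Y_0=t_{12}+t_{13}+t_{23},\quad Y_1=-t_{34},\quad Z=-t_{24},
\]
and let $\varphi(a,b)$ be $\Phi(a,-b)$ with all words reversed. Read backwards, \eqref{pent} becomes
\[
\varphi(t_{23},t_{34})\varphi(t_{12}+t_{13},t_{24}+t_{34})\varphi(t_{12},t_{23})=\varphi(t_{12},t_{23}+t_{24})\varphi(t_{13}+t_{23},t_{34}).
\]
Let $\mathcal I$ be the ideal of $(\fH^0,\sh)$ generated by the coefficients of the difference of the two sides of \eqref{pent}. It is the ideal of associator relations among multiple zeta values.

\begin{theorem}\label{thm-main}
We have $\mathcal R=\mathcal I$. That is, the associator relations are exactly the $\Q$-linear combinations of the duality relations for the values $\eta^\delta(\bk;m)$.
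\end{theorem}

The proof rests on two lemmas. As before, $\mathfrak n\subset\mathfrak t$ is the free Lie algebra on $Y_0,Y_1,Z$. The \emph{skeleton} of a monomial in these letters is the monomial obtained by deleting every $Y_1$.

\begin{lemma}\label{lem-PBW}
Let $g\in\Q\langle Y_0,Y_1,Z\rangle$. Suppose that $\mu_{w,m}(g)=0$ for all $m\ge1$ and all words $w$ not beginning with $e_0$, the empty word included. Then the skeleton of every monomial occurring in $g$ begins with $Y_0$.
\end{lemma}

\begin{proof}
Let $\mathfrak c_0$ be the ideal generated by $Y_0$ in the free Lie algebra on $Y_0,Y_1$. Since $X_0$ commutes with $Y_0$ and $Y_1$, the space $\mathfrak c=\Q X_0\oplus\mathfrak c_0$ is a Lie subalgebra of $\mathfrak t$, and $\mathfrak c\cap\mathfrak n=\mathfrak c_0$. By assumption, $g$ is a combination of elements $v(Y_0,Y_1)w(X_0,X_1,Z)$ in which $v$ contains $e_0$ or $w$ begins with $e_0$. All of these lie in $\mathfrak c\,\cU$.

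Choose an ordered basis of $\mathfrak t$ consisting of $X_0$, a basis of $\mathfrak c_0$, a basis of a complement of $\mathfrak c_0$ in $\mathfrak n$, and further elements, in this order. By the Poincar\'e--Birkhoff--Witt theorem, $\mathfrak c\,\cU$ is spanned by the ordered monomials having a factor in $\mathfrak c$, and $\Q\langle Y_0,Y_1,Z\rangle$ by those having all factors in $\mathfrak n$. Hence $g\in\mathfrak c_0\,\Q\langle Y_0,Y_1,Z\rangle$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem-Lie}
Let $\pi\in\mathfrak n$. Suppose that $\pi$ has no monomial which ends with $Y_0$ and whose skeleton begins with $Z$. Then no monomial of $\pi$ contains both $Y_0$ and $Z$.
\end{lemma}

\begin{proof}
Let $c(A)$ be the coefficient of a monomial $A$ in $\pi$, extended linearly. Since $\pi$ is a Lie polynomial, $c(A\sh B)=0$ for non-empty $A$ and $B$, and reversing a monomial changes its coefficient at most by a sign.

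Consider first a monomial with skeleton $Z\cdots Y_0$, and write it as $AY_1^j$ with $A$ ending in $Y_0$. If $j=0$, its coefficient is zero by assumption. If $j>0$, then $A\sh Y_1^j$ is the sum of $AY_1^j$ and of monomials with the same skeleton and fewer final letters $Y_1$. So $c(AY_1^j)=0$ by induction on $j$. By reversal, the monomials with skeleton $Y_0\cdots Z$ also have coefficient zero.

Now let $\{a,b\}=\{Y_0,Z\}$, and consider a monomial which contains $b$ and whose skeleton ends with $a$. Write it as $AB$, where $B$ starts at the first $b$. We show $c(AB)=0$ by induction on the length of $A$. The case of empty $A$ has just been treated. Otherwise $A\sh B$ is the sum of $AB$ and of monomials in which the first $b$ occurs earlier. Their skeletons still end with $a$, because $A$ does not contain $b$. Hence $c(AB)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By the two expressions \eqref{G}, a function $G=\lambda(\cG)\in\cV$ satisfies $E(G)=\lambda(P)$ and $E(G^{\mathrm t})=\lambda(Q)$. Here and below, linear forms on $\cU$ are extended linearly over the ring of coefficients. Thus
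\begin{equation}\label{rho}
\rho(w,m)=\lambda_{w,m}(P-Q)\qquad(w\in W^1).
\end{equation}
By \eqref{lambda} we have $\lambda_{w,m}(P)=\lambda_{w,m}(P\,\Phi(Y_1+Z,Y_1))$. Therefore $\mathcal R\subset\mathcal I$.

We next show that $\mathcal R$ is an ideal. Extend $G_{w,m}$ and $\rho(w,m)$ linearly in $w$. If $w\in W^1$ and $v$ does not begin with $e_0$, then $G_{v\sh w,m}=L_v(x)G_{w,m}$. Since $E(L_v(x))=E(L_v(y))=\reg(v)$, we get
\begin{equation}\label{ideal}
\rho(v\sh w,m)=\reg(v)\sh\rho(w,m).
\end{equation}
For $v\in\fH^0$ and $w\in W^0$, all words of $v\sh w$ lie in $W^0$, so $\mathcal R$ is indeed an ideal. Taking $v=e_1^j$ with $j\ge1$ in \eqref{ideal}, we find $\rho(e_1^j\sh w,m)=0$. For $w\in W^0$, the product $e_1^j\sh w$ is the sum of $we_1^j$ and of words of $W^1$ with fewer final letters $e_1$. By induction on $j$, it follows that $\rho(w,m)\in\mathcal R$ for all $w\in W^1$.

It remains to prove that \eqref{pent} holds over the ring $K=\fH^0/\mathcal R$. From now on all series have coefficients in $K$. Put $\Pi=P^{-1}Q$, a group-like series. The series $P$ and $Q$ have the same image under the homomorphism which kills $Y_0,Y_1,Z$. They also have the same image under the one which kills $X_0,X_1,Z$. Hence $\log\Pi$ is a Lie series in $Y_0,Y_1,Z$, and each of its monomials contains $Z$. Write
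\[
\Pi=1+\Pi_0Y_0+\Pi_1Y_1+\Pi_2Z.
\]
Since $Q-P=P(\Pi-1)$, the formulas \eqref{rho} and \eqref{lambda} give
\begin{equation}\label{key}
\mu_{w,m}(P\,\Pi_0)=0\qquad(w\in W^1,\ m\ge1).
\end{equation}

We claim that $\log\Pi$ does not involve $Y_0$. Assume that this holds in degrees less than $n$. Let $\pi$ be the component of $\log\Pi$ of degree $n$, and let $\pi_0Y_0$ be the part of $\pi$ ending with $Y_0$. Then $\Pi_0$ and $P\,\Pi_0$ both equal $\pi_0$ modulo terms of degree at least $n$. As the forms $\mu_{w,m}$ are homogeneous, \eqref{key} gives $\mu_{w,m}(\pi_0)=0$ for $w\in W^1$.

The same equality holds if $w$ does not contain $e_2$. In that case $\mu_{w,m}(\cG)=L_w(x)L_{e_1^{m-1}}(y)$, so $\mu_{w,m}$ also takes the coefficient of $w(X_0,X_1)Y_1^{m-1}$ in the second basis. If $w$ is non-empty, this vanishes on all polynomials in $Y_0,Y_1,Z$. If $w$ is empty, $\mu_{w,m}(\pi_0)$ is the coefficient of $Y_1^{m-1}Y_0$ in $\pi$, which is zero because this monomial does not contain $Z$.

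After expanding the coefficients in a $\Q$-basis of $K$, we may therefore apply Lemma \ref{lem-PBW} to $\pi_0$, and then Lemma \ref{lem-Lie} to $\pi$. We find that no monomial of $\pi$ contains both $Y_0$ and $Z$. Since each of them contains $Z$, none contains $Y_0$. This proves the claim.

We can now write $\Pi=\Psi(Y_1,Z)$ for a series $\Psi$ in two variables. The assignment
\[
X_0\mapsto0,\quad X_1\mapsto-a,\quad Y_0\mapsto a,\quad Y_1\mapsto b,\quad Z\mapsto a-b
\]
respects \eqref{rel}. It sends $P$ to $\Phi(0,-a)\Phi(a,a)=1$, and $Q$ to $\Phi(a,b)\Phi(0,-b)=\Phi(a,b)$. Hence $\Psi(b,a-b)=\Phi(a,b)$ in $K\langle\!\langle a,b\rangle\!\rangle$. This means that $\Pi=\Phi(Y_1+Z,Y_1)$, which is \eqref{pent}.
\end{proof}

Finally we pass to motivic multiple zeta values, that is, to the image of the homomorphism $\zeta^{\mathfrak m}$ on $\fH^0$ defined in \cite{Br2}. We use three known results.

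\begin{enumerate}
\item[(a)] Motivic multiple zeta values satisfy the associator relations (see \cite[Chapitre 25]{An}), and the graded algebra they span has Hilbert series $1/(1-t^2-t^3)$ \cite{Br2}.
\item[(b)] A homogeneous Lie polynomial of degree at least $3$ satisfying the linearized pentagon equation belongs to the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$ \cite{Fu1}.
\item[(c)] The graded Lie algebra $\mathfrak{grt}_1$ is free on one generator in each odd degree at least $3$. This is the Deligne--Drinfeld conjecture, proved in the preprint \cite{OA}; see also \cite{Wi}, and \cite{Hi} for a different proof.
\end{enumerate}

\begin{corollary}\label{cor-mot}
We have $\mathcal R=\ker\zeta^{\mathfrak m}$. Thus every $\Q$-linear relation among motivic multiple zeta values is a linear combination of the duality relations for the values $\eta^\delta(\bk;m)$.
\end{corollary}

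\begin{proof}
Consider the indecomposable quotient of the graded algebra $\fH^0/\mathcal I$ in weight $n\ge2$. Its dual is the space of Lie polynomials $\psi$ of degree $n$ such that $1+\varepsilon\psi$ satisfies \eqref{pent} modulo $\varepsilon^2$. By (b) and (c), the Hilbert series of $\fH^0/\mathcal I$ is therefore bounded, coefficient by coefficient, by
\[
\frac1{1-t^2}\cdot\frac1{1-t^3-t^5-t^7-\cdots}=\frac1{1-t^2-t^3}.
\]
By (a), $\zeta^{\mathfrak m}$ factors through $\fH^0/\mathcal I$ and its image attains this bound. Hence $\ker\zeta^{\mathfrak m}=\mathcal I=\mathcal R$.
\end{proof}

\begin{remark}\label{rem-open2}
The functions $L_w(1,y)$ are, up to sign, the iterated integrals on $\mathbb P^1\smallsetminus\{0,1,\infty,1/y\}$ from which Hirose and Sato \cite{HS} derive the confluence relations by letting $y\to1$. Here they are integrated over $y$ instead. Our proof of Theorem \ref{thm-main} uses all patterns $\delta$. We do not know whether the relations with $\delta=(1,\dots,1)$ alone span or generate $\mathcal I$; the theorem shows only that they belong to it.
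\end{remark}

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, \emph{Une introduction aux motifs}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

\bibitem{AK} T. Arakawa and M. Kaneko, Multiple zeta values, poly-Bernoulli numbers, and related zeta functions, Nagoya Math. J. \textbf{153} (1999), 189--209.

\bibitem{Br1} F. Brown, Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 371--489.

\bibitem{Br2} F. Brown, Mixed Tate motives over $\Z$, Ann. of Math. \textbf{175} (2012), 949--976.

\bibitem{Dr} V. G. Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$, Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem{Fu1} H. Furusho, Pentagon and hexagon equations, Ann. of Math. \textbf{171} (2010), 545--556.

\bibitem{Fu2} H. Furusho, The pentagon equation and the confluence relations, arXiv:1809.00789.

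\bibitem{Hi} M. Hirose, Confluence relations, Hoffman basis over $\Z_{(2)}$, and the Deligne--Drinfeld conjecture, arXiv:2610.23719.

\bibitem{HS} M. Hirose and N. Sato, Iterated integrals on $\mathbb P^1\smallsetminus\{0,1,\infty,z\}$ and a class of relations among multiple zeta values, Adv. Math. \textbf{348} (2019), 163--182.

\bibitem{Ho} T. Hoshi, On values of zeta functions of Arakawa-Kaneko type, arXiv:2003.04634.

\bibitem{IKZ} K. Ihara, M. Kaneko and D. Zagier, Derivation and double shuffle relations for multiple zeta values, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem{It} K. Ito, Analytic continuation of multi-variable Arakawa-Kaneko zeta function for positive indices and its values at positive integers, Funct. Approx. Comment. Math. \textbf{65} (2021), 237--254.

\bibitem{KT} M. Kaneko and H. Tsumura, Multi-poly-Bernoulli numbers and related zeta functions, Nagoya Math. J. \textbf{232} (2018), 19--54.

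\bibitem{KT2} M. Kaneko and H. Tsumura, Zeta functions connecting multiple zeta values and poly-Bernoulli numbers, arXiv:1811.07736.

\bibitem{Ni} K. Nishibiro, On generalization of duality formulas for the Arakawa-Kaneko type zeta functions, arXiv:2310.07318.

\bibitem{OU} S. Oi and K. Ueno, KZ equation on the moduli space $\mathcal M_{0,5}$ and the harmonic product of multiple polylogarithms, Proc. London Math. Soc. \textbf{105} (2012), 983--1020.

\bibitem{OA} OpenAI, The Deligne--Drinfeld conjecture, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Wi} T. Willwacher, The Deligne--Drinfeld conjecture after OpenAI, arXiv:2610.15592.

\bibitem{Ya} S. Yamamoto, Multiple zeta functions of Kaneko-Tsumura type and their values at positive integers, arXiv:1607.01978.

\end{thebibliography}

\end{document}
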